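\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\tc}{\mathit{TC}}

\title{The Top Cycle in Assignment: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assignments of $n$ houses to $n$ agents can be compared by majority vote.
Brandt, Chen, Dong, Lederer, and Schlenga characterized the top cycle of the
resulting relation for $n\ge5$ and deduced that its size is $1$, $2$, $n!-2$,
$n!-1$, or $n!$. Their proof rests on a computer check of about nine million
profiles. We give a short, self-contained proof that needs no computer. Its
core is a counting argument for four agents. The proof determines all dominant
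sets of assignments, and the assumption $n\ge5$ enters in a single step.
\end{abstract}

\noindent\textbf{Keywords:} House Allocation; Majority Relation; Top Cycle;
Dominant Sets

\section{Introduction}

In house allocation, each of $n$ agents ranks $n$ houses and is to receive one
of them. When the agents vote between two assignments, each supports the one
that gives her the better house. An assignment that loses no such vote is
called \emph{popular} \citep{Gard75,AIKM07}, but many profiles do not have one.
Social choice theory responds to this situation with the \emph{top cycle}, the
set of alternatives from which every alternative can be reached by a chain of
majority wins and ties.

In general elections, the top cycle can have any size.
\citet[Theorem~2]{BCDLS26} discovered that assignment is far more rigid. For
$n\ge5$, either the top cycle has at most two elements or it omits at most two,
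and the two best and two worst houses of each agent determine which case
occurs. Their proof first places all Pareto-optimal assignments in the top
cycle, using serial dictatorships. It then establishes four statements for
$n=5$ by an enumeration that takes two days of computing, and lifts them to
larger $n$ through two long case analyses. We know of no other proof.

\subsection*{Contribution}

We prove the full characterization by hand. Instead of constructing majority
paths, we study \emph{dominant sets}, whose members beat all non-members. Call
a set of assignments \emph{sparse} if no two of its members differ on exactly
three agents. The proof has three steps.
\begin{enumerate}[itemsep=0pt]
\item For four agents, a dominant set that is not sparse contains at least $13$
  of the $24$ assignments (Lemma~\ref{lem:four}).
\item Consequently, for any $n\ge4$, a dominant set or its complement is sparse
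  (Lemma~\ref{lem:sides}).
\item For $n\ge5$, each member of a sparse dominant set has at most one
  instance of envy. This leaves at most two possible members
  (Lemma~\ref{lem:sparse}).
\end{enumerate}
Together, these steps yield a list of all dominant sets
(Theorem~\ref{thm:dominant}), and the top cycle is the smallest non-empty set
on the list. We use neither induction on $n$ nor any fact about
Pareto-optimality, and we rely on no external result.

\subsection*{Related Work}

The closest work is that of \citet{BCDLS26}, to whom Theorem~\ref{thm:tc} is
due. We borrow several ideas from their proof: reversing all preferences to
exchange the top and the bottom of the majority relation, freezing all but a
few agents, and letting two agents who gain offset two who lose. The easy
verification that the exceptional assignments beat all others also follows
theirs. What is new is the use of sparse sets and the four-agent count, which
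replace both the enumeration and the lifting argument. The description of the
top cycle as the smallest dominant set is classical \citep{Good71,Smit73}.

Majority paths between matchings have also been studied as a way of reaching a
popular matching when one exists. \citet{AbKa10} introduced voting paths for
this purpose, and \citet{KoNe19} showed that majority exchanges among at most
three agents suffice. Such small exchanges already appear in the analysis of
popular matchings by \citet{AIKM07}.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $H$ of $n$ houses. A \emph{profile}
$P$ specifies a strict linear order $\succ_x$ on $H$ for each agent $x$, and
$P^{-1}$ is the profile in which all these orders are reversed. An
\emph{assignment} is a bijection $\mu\colon N\to H$, and $M$ is the set of all
assignments. Agent $x$ \emph{prefers} $\mu$ to $\lambda$ if
$\mu(x)\succ_x\lambda(x)$. We write $\mu\succsim\lambda$ if at least as many
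agents prefer $\mu$ to $\lambda$ as prefer $\lambda$ to $\mu$, and
$\mu\succ\lambda$ if strictly more do. With $\succsim^*$ denoting the
transitive closure of $\succsim$, the \emph{top cycle} is
\[
  \tc(P)=\{\mu\in M : \mu\succsim^*\lambda \text{ for all }\lambda\in M\}.
\]

A possibly empty set $U\subseteq M$ is \emph{dominant} if $\mu\succ\lambda$ for
all $\mu\in U$ and $\lambda\in M\setminus U$. Equivalently, $\mu\in U$ and
$\lambda\succsim\mu$ imply $\lambda\in U$. Note that $U$ is dominant for $P$ if
and only if $M\setminus U$ is dominant for $P^{-1}$.

The top cycle is the smallest non-empty dominant set. Indeed, it is non-empty
because $\succsim^*$ is complete and transitive, and it is dominant because
$\lambda\succsim\mu\in\tc(P)$ implies $\lambda\in\tc(P)$. Moreover, each of its
members has a $\succsim$-path into any given non-empty dominant set and
therefore belongs to that set.

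The \emph{distance} between two assignments is the number of agents to whom
they give different houses. Thus, a set is \emph{sparse} if no two of its
members are at distance exactly three. Agent $x$ \emph{envies} agent $y$ in
$\mu$ if $\mu(y)\succ_x\mu(x)$, and $\mu^{xy}$ is the assignment that arises
from $\mu$ when $x$ and $y$ swap houses. If $U$ is dominant and $\mu\in U$,
the following two rules apply.
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item If $x$ envies $y$ in $\mu$, then $\mu^{xy}\in U$.
\item If $\lambda$ is at distance at most four from $\mu$ and two agents prefer
  $\lambda$ to $\mu$, then $\lambda\in U$.
\end{enumerate}
In both cases, at least half of the agents who change houses gain, so the new
assignment wins or ties against $\mu$.

\section{The Structure of Dominant Sets}

We begin with the two kinds of profiles that have a very small dominant set. A
profile is of \emph{type~1} if the agents' first choices are pairwise distinct.
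It is of \emph{type~2} if two agents have the same first choice $p$ and the
same second choice $q$, while the first choices of the other $n-2$ agents are
pairwise distinct and lie outside $\{p,q\}$. We define $W(P)\subseteq M$ as
follows.
\begin{itemize}[itemsep=0pt]
\item For type~1, $W(P)$ consists of the assignment that gives every agent her
  first choice.
\item For type~2, $W(P)$ consists of the two assignments that give $p$ and $q$
  to the two special agents and her first choice to every other agent. These
  two assignments tie.
\item For all other profiles, $W(P)=\emptyset$.
\end{itemize}
Finally, we let $L(P)=W(P^{-1})$.

\begin{example}\label{ex:three}
In the following profile, houses are listed from best to worst, and we write an
assignment by listing the houses of agents $1,\dots,5$.
\[
P=\begin{array}{rccccc}
1\colon & a,&b,&c,&d,&e\\
2\colon & a,&b,&d,&e,&c\\
3\colon & c,&a,&b,&e,&d\\
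4\colon & d,&b,&c,&e,&a\\
5\colon & e,&a,&c,&d,&b
\end{array}
\]
Here, $P$ is of type~2 and $P^{-1}$ is of type~1. We have
$W(P)=\{(a,b,c,d,e),(b,a,c,d,e)\}$ and $L(P)=\{(e,c,d,a,b)\}$.
\end{example}

Our goal is to show that, for $n\ge5$, every non-trivial dominant set is $W(P)$
or the complement of $L(P)$. The main step concerns four agents.

\begin{lemma}\label{lem:four}
If $n=4$, every dominant set with at most $12$ members is sparse.
\end{lemma}

\begin{proof}
Let $U$ be dominant with $|U|\le12$. Since $n=4$, the condition on the distance
in (R2) always holds. We first record a consequence of the two rules.
\begin{enumerate}[label=(R3)]
\item Let $x,y,z$ be distinct agents such that $z$ envies $y$ and $y$ envies
  $x$ in $\mu\in U$. Then, for each house $h\ne\mu(x)$, some $\nu\in U$
  satisfies $\nu(x)=h$ and $\nu(y)=\mu(x)$.
\end{enumerate}
For $h=\mu(y)$, take $\nu=\mu^{xy}$ and use (R1). Otherwise, give $h$ to $x$,
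$\mu(x)$ to $y$, $\mu(y)$ to $z$, and the remaining house to the fourth agent.
Both $y$ and $z$ gain, so (R2) applies.

\medskip\noindent
\textbf{Step 1:} \emph{If an agent has her worst house in a member of $U$, then
there is no envy among the other three agents in that assignment.}

Suppose that $y$ has her worst house in $\mu\in U$ and that $x$ envies $z$,
where $x,z\ne y$. Let $w$ be the fourth agent. By (R1), $\lambda=\mu^{xz}$ is
in $U$. For $\nu\in\{\mu,\lambda\}$ and $S\subseteq\{x,z,w\}$, obtain $\nu_S$
from $\nu$ by letting $y$ swap once with each member of $S$, in increasing
order of her preference for their houses. Every swap benefits $y$, so
$\nu_S\in U$ by (R1). The agents other than $y$ who change houses are exactly
the members of $S$, and each of them receives $\nu(y)$ or the house of another
member of $S$. We now count members of $U$ according to the house of $x$.
\begin{itemize}[itemsep=0pt]
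\item She has $\mu(x)$ in the four assignments $\mu_S$ with
  $S\subseteq\{z,w\}$.
\item She has $\mu(z)$ in $\lambda$ and in the four assignments that give her
  $\mu(z)$ and do not give $\mu(y)$ to $y$. These four are in $U$ by (R2),
  since $x$ and $y$ prefer them to $\mu$.
\item She has $\mu(y)$ or $\mu(w)$ in $\mu_{\{x\}}$, $\mu_{\{x,w\}}$,
  $\lambda_{\{x\}}$, and $\lambda_{\{x,w\}}$. These four are distinguished by
  the house of $z$ and by whether $w$ keeps her house.
\end{itemize}
Hence, $|U|\ge4+5+4=13$, a contradiction.

\medskip\noindent
\textbf{Step 2:} \emph{No agent has her worst house in a member of $U$.}

Suppose that $y$ ranks $a\succ_y b\succ_y c\succ_y d$ and has $d$ in
$\mu\in U$. Let $w$, $x$, and $z$ be the agents who have $a$, $b$, and $c$,
respectively. As $y$ envies $z$, Step~1 shows that $a$ is not the worst house
of $w$ and that $b$ is not the worst house of $x$.

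Both $\mu$ and $\mu^{yz}$ are in $U$. In both of them, $x$ has $b$ and is
envied by $y$, and in one of them, $z$ envies $y$. By (R3), some $\nu\in U$
therefore gives $x$ her worst house and gives $b$ to $y$. In $\nu$, agent $y$
envies the owner of $a$, and by Step~1 this owner must be $x$.

Thus, $x$ and $y$ both prefer to $\nu$ every assignment that gives $a$ to $y$,
and all these assignments are in $U$ by (R2). Among them, choose the one that
gives $w$ her worst house and gives $x$ whichever of the two remaining houses
she likes less. In this assignment, $x$ envies $z$, which contradicts Step~1.

\medskip\noindent
\textbf{Step 3:} \emph{$U$ is sparse.}

Two assignments at distance three differ by a cyclic exchange among three
agents, and two of these agents prefer the same assignment. So, if $U$ is not
sparse, some $\mu\in U$ admits a cyclic exchange among three agents in which
two of them gain. These two are consecutive on the cycle, so we can name the
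three agents such that $z$ envies $y$ and $y$ envies $x$ in $\mu$. Now, $x$ has
her worst house either in $\mu$ or, by (R3), in another member of $U$. This
contradicts Step~2.
\end{proof}

We next pass to any number of agents by freezing all but four of them.

\begin{lemma}\label{lem:sides}
If $n\ge4$ and $U$ is dominant, then $U$ or $M\setminus U$ is sparse.
\end{lemma}

\begin{proof}
Call $U$ and $M\setminus U$ the two \emph{sides}. For $\mu\in M$ and a set $S$
of four agents, the \emph{block} $B(\mu,S)$ consists of the $24$ assignments
that agree with $\mu$ outside $S$. Only the agents in $S$ affect comparisons
within this block. Hence, $U\cap B(\mu,S)$ is dominant for the restriction of
$P$ to the agents $S$ and the houses $\mu(S)$, and $B(\mu,S)\setminus U$ is
dominant for the reversal of this restriction. By Lemma~\ref{lem:four},
\begin{equation}\label{eq:half}
\parbox{0.8\linewidth}{a side that contains two members of a block at distance
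three contains more than half of that block.}
\end{equation}

Fix $\mu$ and a set $T$ of three agents. The assignment $\mu$ and the two
assignments obtained from it by a cyclic exchange among $T$ are pairwise at
distance three, and two of them lie on the same side. By~\eqref{eq:half}, that
side contains more than half of $B(\mu,S)$ for every four-agent set
$S\supset T$.

It follows that every block $B(\mu,S)$ has a majority side, and that this side
does not change when one agent of $S$ is replaced by another. It therefore does
not depend on $S$. Since $B(\mu,S)=B(\mu^{xy},S)$ for $x,y\in S$, and any two
assignments are connected by swaps, it does not depend on $\mu$ either. So one
side is in the minority in every block. Any two assignments at distance three
lie in a common block, so this side is sparse by~\eqref{eq:half}.
\end{proof}

It remains to identify the sparse dominant sets.

\begin{lemma}\label{lem:sparse}
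If $n\ge5$ and $U$ is non-empty, dominant, and sparse, then $U=W(P)$.
\end{lemma}

\begin{proof}
We claim that every $\mu\in U$ has at most one ordered pair $(x,y)$ such that
$x$ envies $y$. Suppose that $(x,y)$ and $(z,w)$ are two different such pairs.
In each of the following cases, we find two members of $U$ at distance three.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item \emph{The pairs share exactly one agent.} Take $\mu^{xy}$ and $\mu^{zw}$,
  which are in $U$ by (R1).
\item \emph{The pairs are disjoint.} Obtain $\nu$ from $\mu$ by giving $x,y,z,w$
  the houses $\mu(y),\mu(z),\mu(w),\mu(x)$, respectively. As $x$ and $z$ gain,
  $\nu\in U$ by (R2). It differs from $\mu^{xy}\in U$ exactly on $y$, $z$,
  and~$w$.
\item \emph{The agents $x$ and $y$ envy each other.} Since $n\ge5$, there are
  three further agents $r,s,t$. Take $(\mu^{xy})^{rs}$ and $(\mu^{xy})^{rt}$,
  which are in $U$ by (R2) because $x$ and $y$ gain.
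\end{enumerate}
This proves the claim.

Now, let $\mu\in U$. If $\mu$ has no envy, every agent has her first choice, so
$P$ is of type~1 and $\mu\in W(P)$. Otherwise, let $(x,y)$ be the unique envy
pair. Then, all agents other than $x$ have their first choices, and $x$ ranks
$\mu(y)$ first and $\mu(x)$ second. In $\mu^{xy}\in U$, agent $y$ envies $x$.
By the claim, she envies nobody else there, so she also ranks $\mu(x)$ second.
Hence, $P$ is of type~2 and $\mu\in W(P)$.

We conclude that $\emptyset\ne U\subseteq W(P)$. If $W(P)$ has two members,
they tie, and the dominant set $U$ contains both. Thus, $U=W(P)$.
\end{proof}

\begin{theorem}\label{thm:dominant}
If $n\ge5$, the dominant sets of a profile $P$ are exactly $\emptyset$, $W(P)$,
$M\setminus L(P)$, and $M$.
\end{theorem}

\begin{proof}
Let $U$ be dominant with $\emptyset\ne U\ne M$. By Lemma~\ref{lem:sides}, $U$
or $M\setminus U$ is sparse. Applying Lemma~\ref{lem:sparse} to $P$ or to
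$P^{-1}$ shows that $U=W(P)$ or $M\setminus U=L(P)$, respectively.

For the converse, it suffices to show that $W(P)$ is dominant for every
profile, as the statement for $M\setminus L(P)$ then follows by reversal. Let
$\mu\in W(P)$ and $\lambda\in M\setminus W(P)$. If no agent prefers $\lambda$
to $\mu$, then $\mu\succ\lambda$ because $\lambda\ne\mu$. Otherwise, $P$ is of
type~2. The only agent who prefers $\lambda$ is then the agent $x$ with
$\mu(x)=q$, and $\lambda(x)=p$. The agent $y$ with $\mu(y)=p$ thus changes
houses. So does a third agent, since $\lambda\ne\mu^{xy}\in W(P)$. Both of them
prefer $\mu$, and hence $\mu\succ\lambda$.
\end{proof}

\section{The Top Cycle}

The characterization of the top cycle can now be read off from
Theorem~\ref{thm:dominant}.

\begin{theorem}[Brandt, Chen, Dong, Lederer, and Schlenga]\label{thm:tc}
For every profile $P$ with $n\ge5$, the size of $\tc(P)$ is $1$, $2$, $n!-2$,
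$n!-1$, or $n!$. Specifically, it is
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $1$ if the agents' first choices are pairwise distinct;
\item $2$ if two agents share their first and their second choice, and the
  first choices of the other agents differ from these two houses and from each
  other;
\item $n!-2$ if neither (i) nor (ii) applies, two agents share their last and
  their second-to-last choice, and the last choices of the other agents differ
  from these two houses and from each other;
\item $n!-1$ if neither (i) nor (ii) applies and the agents' last choices are
  pairwise distinct;
\item $n!$ in all remaining cases.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $\tc(P)$ is the smallest non-empty dominant set. In cases (i)
and~(ii), $W(P)$ has one and two members, respectively, whereas
$|M\setminus L(P)|\ge n!-2>2$. Theorem~\ref{thm:dominant} thus gives
$\tc(P)=W(P)$. In all other cases, $W(P)=\emptyset$, so
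Theorem~\ref{thm:dominant} gives $\tc(P)=M\setminus L(P)$. The set $L(P)$ has
two members in case~(iii), one in case~(iv), and none in case~(v).
\end{proof}

\begin{remark}
Theorem~\ref{thm:dominant} also describes the majority relation below the top
cycle. The assignments that reach a given assignment by a $\succsim$-path form
a dominant set. Hence, for $n\ge5$, any two assignments outside
$W(P)\cup L(P)$ reach each other. In Example~\ref{ex:three}, the strongly
connected components of $\succsim$ have sizes $2$, $117$, and $1$.
\end{remark}

\begin{remark}
The fifth agent is needed only in case~(c) of Lemma~\ref{lem:sparse}, and this
case does arise for $n=4$. If the four rankings begin with $(a,b)$, $(b,a)$,
$(c,d)$, and $(d,c)$, then $\{(a,b,c,d),(b,a,c,d),(a,b,d,c)\}$ is a sparse
dominant set. The four-agent profiles with a top cycle of size $21$, which
\citet{BCDLS26} found by computer, are reversals of profiles of this form, up
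to relabeling.
\end{remark}

\section{Conclusion and Future Work}

We derived the characterization of the top cycle in assignment from a count on
four agents and obtained all dominant sets along the way. Our argument leaves
two natural questions. First, it proves that majority paths exist without
constructing them, and it would be interesting to know how long a shortest path
can be. Second, both (R1) and (R2) make use of majority ties, so other ideas
seem necessary for the Schwartz set, which is defined by strict majorities
only.

\end{document}
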